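\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mbox{\bf B}}
\newcommand{\PP}{\mbox{\bf P}}
\newcommand{\EE}{\mbox{\bf E}}
\newcommand{\no}{\noindent}
\def\eps{\varepsilon}
\def\del{\delta}
\def\sem{\setminus}
\def\ha{\widehat}
\def\pa{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Qdet}{Qdet}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\LERW}{LERW}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf Continuous LERW between Interior Points\\ with Arbitrary Planar Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
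\maketitle

\begin{abstract}
Let $D$ be any plane domain. We consider plane networks, with arbitrary conductances and killing, that agree with a fine square lattice on compact subsets of $D$ and are unrestricted elsewhere. We prove that if the hitting distributions of the random walk converge in $D$, then the loop-erased walk between two interior points converges in $D$. The limit depends only on the limiting hitting distributions, and is conformally invariant.
\end{abstract}

\section{Introduction}
In \cite{Z2}, Zhan studied the loop-erased random walk (LERW) between two interior points $a$ and $b$ of a finitely connected domain $D$. The walk runs on $\del\Z^2$, is killed on $\pa D$, and is conditioned to reach $b$. His main result, Theorem 6.1 of that paper, says that its loop-erasure converges up to a time-change to a conformally invariant curve, which he constructs from the whole-plane Loewner equation. A closing remark asserts without proof a similar result for the reflected walk.

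That theorem followed the work of Schramm \cite{S}, Lawler, Schramm and Werner \cite{LSW}, and Zhan \cite{Z1}. Kozma \cite{Koz} proved the existence of the limit without the Loewner equation, and showed by an example that it may fail to exist in an infinitely connected domain. Convergence has since been extended to planar graphs with an invariance principle \cite{YY}, to Riemann surfaces \cite{BLR}, and to the natural parametrization \cite{LV}. Recently Cai \cite{Cai} characterized the limit by the Brownian loops that meet it, and this has been used for three-dimensional networks \cite{CCLS}. In all of these works the walk is under control wherever the curve goes.

\vskip 3mm

Here we drop every assumption on the domain and on the mechanism at its boundary, except planarity. Let $N_n$ be networks drawn in the sphere which, on each compact subset of $D$, are eventually the plain lattice $\del_n\Z^2$. Near $\pa D$ and beyond it, the graph, the conductances and the killing rates are arbitrary. The walk may be absorbed, reflected, or partly both. It may run along the boundary, and boundary components may be shorted. It may also leave $D$ and travel through a medium that satisfies no estimates and has no scaling limit. Our main result, Theorem \ref{main}, is the following.

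\begin{quote}
{\it If the hitting distributions of the walk converge in $D$, then the LERW from $a$ to $b$ converges in $D$. The limit depends only on the limiting hitting distributions, and is conformally invariant.}
\end{quote}

\no The hypothesis always holds along a subsequence, so the theorem describes all possible limits. Kozma's example shows that some hypothesis is needed. In general the curves are compared after the complement of $D$ is collapsed to a point. For subgraphs of the lattice lying inside $D$, with arbitrary killing, Theorem \ref{sphere} gives convergence in the uniform spherical metric.

The difficulty is that a loop closed outside $D$ erases pieces of the path inside $D$, and hitting distributions do not record whether such a loop is closed. For instance, a star with four rays may be replaced by an electrically equivalent complete graph, which a simple path can cross twice instead of once. Kenyon and Wilson \cite{KW} found that this ambiguity is absent from finite planar networks, whose connection probabilities are functions of the response matrix. Their formulas grow with the number of boundary vertices. We need a form of this principle that survives the limit $\del\to0$.

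\vskip 3mm

Our method comes from Kenyon \cite{K1,K2} and Kassel and Kenyon \cite{KK}. We make small holes in $D$ and twist the Laplacian by an $SL_2(\C)$ connection. The twisted partition function then encodes the homotopy class of the LERW. The connection is supported inside $D$, so this function is computed from hitting distributions alone, whatever the network is outside. To recover the probabilities from it we use a variant of a theorem of Basok and Chelkak \cite{BC}, for which we give a short proof. The growth bound that it needs comes from spreading the connection over several parallel cuts.

\vskip 3mm

Section \ref{prelim} fixes notation. Section \ref{results} states the results. Section \ref{estimates} contains estimates for the discrete curves. Section \ref{homotopy} proves the convergence of homotopy classes, and Section \ref{limits} finishes the proofs. We treat only interior endpoints, and do not consider the natural parametrization.

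\section{Preliminary}\label{prelim}
\subsection{Some notation}
A domain is a connected open set $D\subset\C$. We write $\ha\C$ for the sphere, $d^\#$ for its metric, and $\B(z;r)$ for a Euclidean disc. A Jordan region is a closed topological disc. Let $D^\bullet$ be $\ha\C$ with $\ha\C\sem D$ collapsed to one point, with the quotient metric. It is the one-point compactification of $D$, so a conformal map $D\to D'$ extends to a homeomorphism $D^\bullet\to D'^\bullet$.

Curves in a compact metric space are taken modulo increasing time-change, with the uniform metric. They form a Polish space. We always use a parametrization by $[0,1]$ that is constant on no interval. A family of random curves is tight if, for each $\eps>0$, the maximal number of disjoint subarcs of diameter at least $\eps$ is tight (cf.\ \cite{AB}).

Constants $c,C>0$ may depend on fixed continuum data, but not on $n$.

\subsection{Networks and discrete LERW}
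A {\it network} is a finite connected simple graph with vertex set $V$, drawn in $\ha\C$ without crossings, with conductances $c_{xy}>0$ on its edges and killing rates $\kappa_x\ge0$. Let $d_x=\kappa_x+\sum_yc_{xy}$. The walk steps from $x$ to $y$ with probability $c_{xy}/d_x$, and otherwise dies. The LERW from $a$ to $b$ is the loop-erasure of the walk from $a$, stopped at $b$ and conditioned to get there.

Let $L$ be the matrix with $L_{xx}=d_x$ and $L_{xy}=-c_{xy}$, and let $L_S$ be its restriction to $S\subset V$. To make a set of vertices {\it absorbing} is to kill the walk there, that is, to restrict $L$ to the other vertices. If there is some killing, let $G=L^{-1}$. Otherwise put $G=\infty$.

Suppose $G<\infty$, and let $\alpha,\beta\ge0$ be functions on $V$. Give the path $(x_0,\dots,x_l)$ the weight
$$\alpha(x_0)\,\beta(x_l)\prod_{j<l}c_{x_jx_{j+1}}\prod_{j\le l}d_{x_j}^{-1}.$$
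The total weight is $\alpha^TG\beta$. After normalization we get the {\it weighted path from $\alpha$ to $\beta$}. It is the $h$-transform of the walk by $h=G\beta$, and its reversal is the weighted path from $\beta$ to $\alpha$. The paths whose loop-erasure is a given simple path $\gamma$ from $x$ to $y$ have total weight
\begin{equation}\label{LE}
\alpha(x)\,\beta(y)\,c(\gamma)\,\det L_{V\sem\gamma}/\det L,
\end{equation}
where $c(\gamma)$ is the product of the conductances along $\gamma$ (\cite[Chapter 9]{LL}). Hence exchanging $\alpha$ and $\beta$ also reverses the loop-erasure in law. Taking $\alpha=1_a$ and $\beta=1_b$ gives the LERW from $a$ to $b$. Without killing, that LERW is the path from $a$ to $b$ in the weighted spanning tree (\cite[Chapter 4]{LP}).

We use three standard facts about $\del\Z^2$ (\cite[Chapter 6]{LL}).
\begin{itemize}
\item[(E1)] Non-negative harmonic functions satisfy Harnack's inequality and the gradient estimate, and their limits as $\del\to0$ are harmonic. A non-negative subharmonic function is, at the centre of a disc, at most $C$ times its average over the disc.
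\item[(E2)] (Beurling.) Let $r\ge\del$. If a connected lattice set meets $\B(x;r)$ and leaves $\B(x;R)$, then the walk from $x$ leaves $\B(x;R)$ without hitting it with probability at most $C(r/R)^c$.
\item[(E3)] Away from its boundary, a fixed disc has Green function $\ell(x,y)+O(1)$, where $\ell(x,y)=\frac1{2\pi}\log^+\frac1{|x-y|\vee\del}$.
\end{itemize}

\subsection{Boundary conditions}
\begin{Definition}
The networks $N_n$ {\rm approximate} $D$ if there are $\del_n\to0$ with the following property. For every compact $U\subset D$ and all large $n$, the vertices and edges of $N_n$ that meet $U$ are those of $\del_n\Z^2$, these edges have conductance $1$, and $\kappa=0$ on $U$.
\end{Definition}

For compact $A\subset D$, let $A_n$ be the set of lattice points within distance $2\del_n$ of $A$. It is connected if $A$ is, and every lattice path that meets $A$ visits $A_n$. Let $H_n^A\chi(x)$ be the expected value of $\chi$ at the first point of $A_n$ visited by the walk from $x$, with value $0$ if the walk dies first.

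\begin{Definition}
An approximating sequence {\rm has the boundary condition} $H=(H^B)$ if, for every Jordan region $B\subset D$ and every continuous $\chi$, the functions $H_n^B\chi$ converge locally uniformly in $D$ to $H^B\chi$.
\end{Definition}

\begin{Lemma}\label{dirichlet}
Let $A$ be a finite union of non-degenerate continua in the interior of a Jordan region $B\subset D$, and suppose that $H_n^B$ converges to $H^B$ in the above sense. If $\chi$ is continuous and $\max_{A_n}|\chi_n-\chi|\to0$, then $H_n^A\chi_n$ converges locally uniformly in $D$. The limit is the unique continuous $u$ that equals $\chi$ on $A$, is harmonic in $D\sem A$, and satisfies $u=H^Bu$.
\end{Lemma}
{\bf Proof.} By (E1) and (E2), the functions $u_n=H_n^A\chi_n$ are bounded and locally equicontinuous. Since $u_n=H_n^Bu_n$, every subsequential limit has the three properties. Let $v$ be the difference of two solutions. As $v=H^Bv$, the supremum of $|v|$ is attained on $B$. If it were positive, $v$ would be a non-zero constant on some component of $D\sem A$. This is impossible, because the component has a boundary point on $A$, where $v=0$. $\Box$

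\vskip 3mm

There is a countable family of smooth Jordan regions such that every Jordan region in $D$ lies in the interior of one of them. By the lemma it suffices to check convergence for this family. A diagonal argument shows that {\it every approximating sequence has a subsequence with a boundary condition}.

If $\phi:D\to D'$ is conformal, define $\phi_*H$ by $(\phi_*H)^{\phi(B)}\chi=(H^B(\chi\circ\phi))\circ\phi^{-1}$. The limit in Lemma \ref{dirichlet} is transported by $\phi$ in the same way.

\section{Continuous LERW}\label{results}
Let $a\ne b$ be points of $D$, and let $a_n\to a$ and $b_n\to b$ be lattice points. Let $\gamma_n$ be the LERW from $a_n$ to $b_n$ in $N_n$, viewed as a curve along the edges. We omit the subscripts of $a_n$ and $b_n$ in discrete formulas.

\begin{Theorem}\label{main}
Let $D$ be any domain, and let $(N_n)$ approximate $D$ with boundary condition $H$.
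\begin{itemize}
\item[{\rm (i)}] The curves $\gamma_n$ converge in law as curves in $D^\bullet$. Almost surely the limit visits no point of $D$ twice. Its law depends only on $D,H,a,b$, and is denoted by $\LERW(D,H;a\to b)$.
\item[{\rm (ii)}] Let $\phi:D\to D'$ be conformal, and let $(N_n')$ approximate $D'$ with boundary condition $\phi_*H$. Then $\phi$ maps $\LERW(D,H;a\to b)$ to $\LERW(D',\phi_*H;\phi(a)\to\phi(b))$.
\item[{\rm (iii)}] The reversal of $\LERW(D,H;a\to b)$ is $\LERW(D,H;b\to a)$.
\end{itemize}
\end{Theorem}

The {\it cell} of a lattice point is the closed square of side $\del_n$ centred at it.

\begin{Theorem}\label{sphere}
Suppose in addition that $N_n$ is a subgraph of $\del_n\Z^2$ with unit conductances, whose vertices have their cells in $D$. The killing is still unrestricted near $\pa D$. Then $\gamma_n$ converges in law as a curve in $(\ha\C,d^\#)$. The limit is in $D$ at a dense set of times, and so is determined by its image in $D^\bullet$.
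\end{Theorem}

\no{\bf Remark.} The graphs of \cite{Z2} approximate $D$ in our sense. (For unbounded $D$ one removes $\infty$ and truncates the graph far away.) Suppose $D$ is finitely connected with non-degenerate boundary. By (E2), these graphs have the boundary condition of Brownian motion killed on $\pa D$, and the conditioned walk stays in a large compact subset of $D$ with high probability. So Theorem \ref{main} gives uniform convergence, and the limit is the curve of \cite{Z2}.

\vskip 3mm

Checking the hypothesis of Theorem \ref{main} is a linear problem that does not involve loop-erasure. Here is an example that works in every domain. Write $\ha\C\sem D$ as a disjoint union of compact sets $F_1,F_2,F_3$, some of which may be empty. Take the lattice points of modulus less than $n$ whose cells lie in $D$, and keep the component of $a_n$. For large $n$, each face that is not a lattice square lies near exactly one $F_j$. We treat the missing lattice edges that point into this face as follows.
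\begin{itemize}
\item Near $F_1$, each adds $1$ to the killing rate (absorbing boundary).
\item Near $F_2$, they are ignored (reflecting boundary).
\item Near $F_3$, they are joined to one new vertex inside the face, and parallel edges are merged (shorted boundary).
\end{itemize}
Let ${\cal H}_0$ be the set of $u\in H^1_{\rm loc}(D)$ with $\nabla u\in L^2(D)$ that vanish near $F_1$ and extend to locally constant functions near $F_3$. Let $\cal H$ be its closure under convergence of $u$ in $L^2_{\rm loc}$ and of $\nabla u$ in $L^2(D)$.

\begin{Proposition}\label{example}
These networks have a boundary condition. For smooth $B$ and $\chi$, the function $H^B\chi$ minimizes $\int_D|\nabla u|^2$ over all $u\in\cal H$ with $u=\chi$ on $B$.
\end{Proposition}

This problem is conformally invariant, so Theorem \ref{main} (ii) applies to any two conformally equivalent domains with corresponding partitions. The three results are proved in Section \ref{limits}.

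\section{Some Estimates}\label{estimates}
In this section $(N_n)$ is any sequence that approximates $D$. Suppose $G<\infty$. Let $x,y$ range over a compact set which lies, together with $a$ and $b$, in a subdomain free of absorbing vertices. Harnack's inequality in each variable and (E3) give
\begin{equation}\label{green}
G(a,b)\ge c,\qquad c\,G(a,b)\le G(x,y)\le C\,G(a,b)+\ell(x,y).
\end{equation}
The maximum of $G(\cdot,z)$ outside a disc about $z$ is attained next to the disc. Also $G(\cdot,z)\ge c\log(1/\rho)$ on $\B(z;\rho)$ for small $\rho\ge\del_n$. Stopping the walk on that disc gives
\begin{equation}\label{return}
\max_{|x-z|\ge\rho_1}\PP_x[\mbox{the walk hits }\B(z;\rho)]\le C(\rho_1)\,G(a,b)/\log(1/\rho).
\end{equation}
For $F\subset V$ let $\Capa(F)=\min\{u^TLu:u=1\mbox{ on }F\}$. Then $1/\Capa(F)$ is the minimum of $\mu^TG\mu$ over probability measures $\mu$ on $F$. By (\ref{green}), $\Capa(F)$ is comparable to $1/G(a,b)$ when $F$ is a fixed small disc about $a$. In particular, $G(a,b)$ is bounded if some fixed disc is absorbing, since the conductance between the two discs is bounded below.

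\begin{Lemma}\label{holes}
Let $Z\subset D\sem\{a,b\}$ be finite and $\eps>0$. There is $r>0$ such that, for large $n$, making any vertices within distance $r$ of $Z$ absorbing changes the law of $\gamma_n$ by at most $\eps$ in total variation.
\end{Lemma}
{\bf Proof.} It suffices to show that the change tends to $0$ when $r=r_n\to0$ and $r_n\ge\del_n$. Passing to a subsequence, we may assume that $G(a,b)$ is bounded or tends to $\infty$. In the first case, (\ref{return}) shows that the weighted path from $a$ to $b$ meets the new absorbing vertices with probability tending to $0$. Conditioned on avoiding them, it is the weighted path of the new network.

Now let $G(a,b)\to\infty$. The same then holds in the new network. Indeed, multiply the minimizer for $\Capa(F)$ by a logarithmic cut-off that vanishes within distance $r_n$ of $Z$. This shows that the new capacity of $F$ is at most $2\Capa(F)+C/\log(1/r_n)$. We prove that in either network the LERW is close to the law $P_0$ of the LERW without any killing.

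Add a cemetery vertex, join it to each $x$ with conductance $\kappa_x$, and identify the absorbing vertices with it. By the matrix-tree theorem, the spanning tree of this network contains a given simple path $\gamma$ from $a$ to $b$ with probability $c(\gamma)\Capa(\gamma)\det L_{V\sem\gamma}/\det L$. Kirchhoff's formula and Rayleigh monotonicity (\cite[Chapters 2 and 4]{LP}), applied to the edges of $\gamma$ one at a time, bound this by $P_0(\gamma)$. So by (\ref{LE}),
$$\PP[\gamma_n=\gamma]\le\frac{P_0(\gamma)}{G(a,b)\Capa(\gamma)}.$$
Every subsequential limit of $G(\cdot,y)/G(a,b)$ is harmonic in $D\sem Z$, since the singularity at $y$ disappears. It attains its supremum, so it is constant, and by the symmetry of $G$ the constant is $1$. Hence $G(x,y)\le(1+o(1))G(a,b)+\ell(x,y)$ near $a$. The path $\gamma$ meets at least $c/\del_n$ rows or columns near $a$. Taking $\mu$ uniform on one point from each, we get $1/\Capa(\gamma)\le(1+o(1))G(a,b)$, uniformly in $\gamma$. So the LERW has density at most $1+o(1)$ with respect to $P_0$, and the total variation distance tends to $0$. $\Box$

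\vskip 3mm

If a path starts near $a$ and ends near $b$, we join its ends to $a$ and $b$ by segments. Its {\it class} is then its homotopy class in $\ha\C\sem Z$.

\begin{Lemma}\label{ends}
Suppose that fixed small Jordan regions around the points of $Z\ne\emptyset$ are absorbing, and let $\eps>0$. There is $r>0$ such that the following holds for large $n$. Make any vertices in $\B(a;r)\cup\B(b;r)$ absorbing, and let $\alpha$ and $\beta$ be supported in these two discs respectively, with $\alpha^TG\beta>0$. Then the class of the loop-erasure of the weighted path from $\alpha$ to $\beta$ is within $\eps$ of the class of $\gamma_n$ in total variation.
\end{Lemma}
{\bf Proof.} We first make the change near $b$ only. Take $r\ll\rho\ll\rho_1\ll\rho_2$, with $\B(b;\rho_2)$ a small disc that avoids $Z$. Before and after the change, the weighted path is an $h$-transform with $h$ positive and harmonic in a long annulus about $b$. Positive harmonic functions on $\C\sem\{0\}$ are constant. So by (E1), $h$ is nearly constant, in ratio, along each of the circles of radii $\rho$ and $\rho_1$. Hence the two paths can be coupled to agree, with high probability, until they enter $\B(b;\rho)$.

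After that time, either path leaves $\B(b;\rho_1)$ with probability at most the maximum of $h$ outside $\B(b;\rho_1)$ divided by its minimum along the circle of radius $\rho$. By the strong Markov property this is at most twice the left side of (\ref{return}) with $z=b$, and so is small. Likewise, neither path is likely to leave $\B(b;\rho_2)$ after entering $\B(b;\rho_1)$. On the good event, the two loop-erasures agree until they enter $\B(b;\rho_1)$ and then stay in $\B(b;\rho_2)$. So they have the same class.

The starting weights played no role in this argument. By (\ref{LE}) we may reverse the direction and repeat it near $a$. $\Box$

\begin{Lemma}\label{tight}
The curves $\gamma_n$ are tight in $D^\bullet$. A subsequential limit almost surely avoids any given point of $D\sem\{a,b\}$, and visits no point of $D$ twice.
\end{Lemma}
{\bf Proof.} Avoidance follows from Lemma \ref{holes}. By the same lemma we may assume that an arbitrarily small fixed disc is absorbing, and need only consider the curve away from it. Then $G(a,b)$ is bounded. Let $X$ be the weighted path from $a$ to $b$. As in the last proof, $X$ is unlikely to leave $\B(b;\rho_1)$ after entering $\B(b;\rho)$ when $\rho\ll\rho_1$. The same holds at $a$ in reversed time. So a limit curve visits $a$ and $b$ only once.

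Fix a disc $\B(z;4s)$ whose closure lies in $D$ and avoids $a$, $b$ and the absorbing disc. Let $s_1<t_1<s_2<\cdots$ be the alternate times at which $X$ enters $\B(z;s)$ and leaves $\B(z;3s)$. After $t_j$, with probability at least $c$, the path gets close to $b$ without entering $\B(z;s)$ and then stays near $b$. So $\PP[s_j<\infty]\le(1-c)^{j-1}$. Every subarc of diameter at least $\eps$ in $D^\bullet$ crosses one of finitely many such annuli. This proves tightness.

To exclude double points we follow Schramm \cite{S}. Suppose $\gamma_n$ visits a vertex $p\in\B(z;s)$, leaves $\B(z;3s)$, and later visits $q\in\B(z;s)$ with $|p-q|<\eps$. Let the last visit of $X$ to $q$ occur during $[s_j,t_j)$, and let $\eta$ be the loop-erasure of $X[0,s_j]$. The exit between $p$ and $q$ belongs to $\eta$. Hence $X[s_j,t_j]$ does not hit the maximal subarc of $\eta$ in $\B(z;3s)$ that contains $p$, although it comes within $\eps$ of $p$. At most $j$ maximal subarcs meet $\B(z;s)$. By (E2) and Harnack's inequality for $h$, each is missed in this way with conditional probability at most $C(\eps/s)^c$. Summing over $j$ bounds the whole event by $C(\eps/s)^c$. Let $n\to\infty$ and then $\eps\to0$, for a countable family of discs. $\Box$

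\section{Homotopy Classes}\label{homotopy}
From now on $(N_n)$ has the boundary condition $H$. The goal of this section is the following.

\begin{Proposition}\label{classes}
For every finite $Z\subset D\sem\{a,b\}$, the class of $\gamma_n$ converges in total variation. The limit depends only on $D,H,a,b,Z$, and is invariant under conformal maps.
\end{Proposition}

For the last statement, note that a conformal map agrees on any compact subset of $D$ with a homeomorphism of $\ha\C$, which identifies the classes.

We may assume $Z\ne\emptyset$. Choose disjoint smooth Jordan regions in $D$, called {\it holes}, one around each point of $Z\cup\{a,b\}$. Let $k+1$ be their number, and write $B_a,B_b$ for the holes at $a,b$. Join the holes in the pattern of a tree by $k$ disjoint strips in $D$, so that the union of the holes and strips is a Jordan region. The complement of the open holes in $\ha\C$ is then a disc with $k$ bands attached, the bands being the strips. The unknown part of the network lies in this disc.

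Choose a point of $\pa B_a$ away from the strips, and a continuous $\chi_a\ge0$ that is positive at this point and supported close to it. Choose $\chi_b$ on $\pa B_b$ likewise. Attach a further band, numbered $0$, at these two points, so as to get an oriented surface $\Sigma$.

A tuple $g=(g_0,\dots,g_k)\in SL_2(\C)^{k+1}$ assigns a holonomy $\rho(\omega)$ to a path $\omega$ in $\Sigma$ with ends in the disc. It is the ordered product of the factors $g_i^{\pm1}$ for the bands that $\omega$ traverses. Put $\|g\|=\max_i\|g_i\|$, with the operator norm.

\subsection{Expansion in multicurves}
A {\it multicurve} $\Gamma$ is an isotopy class of finite families of disjoint non-contractible simple closed curves in $\Sigma$. Let $|\Gamma|$ be the number of curves, and let $f_\Gamma(g)=\prod_{\omega\in\Gamma}\tr\rho(\omega)$. We use the theorem that {\it the functions $f_\Gamma$ are linearly independent on $SL_2(\C)^{k+1}$}; see \cite[Section 12]{FG} or \cite{CM}. The next lemma says that their coefficients are stable. A result of this kind, with sharper bounds, is due to Basok and Chelkak \cite{BC}.

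\begin{Lemma}\label{invert}
Let $F_n$ be polynomials on $SL_2(\C)^{k+1}$ that are invariant under simultaneous conjugation. Suppose that $|F_n(g)|\le\exp(C\|g\|^\theta)$ for some $0<\theta<1$, and that $F_n$ converges pointwise near the identity. Then $F_n=\sum_\Gamma c_n(\Gamma)f_\Gamma$, and $c_n$ converges in the norm $\|c\|=\sum_\Gamma2^{|\Gamma|}|c(\Gamma)|$. The limit depends only on $\lim F_n$.
\end{Lemma}
{\bf Proof.} For ${\bf m}=(m_0,\dots,m_k)$, put $m=\sum m_i$, and let $\pi_{\bf m}=\bigotimes_i\Sym^{m_i}\C^2$. This representation has dimension $d\le2^m$. By the Peter--Weyl theorem, an invariant polynomial $F$ is a finite sum
$$F(g)=\sum_{\bf m}\tr(M_{\bf m}\pi_{\bf m}(g)),\qquad M_{\bf m}\pi_{\bf m}(g)=d\int_{SU(2)^{k+1}}F(gu)\,\pi_{\bf m}(u)^{-1}du,$$
and $M_{\bf m}$ commutes with the diagonal action of $SU(2)$. Let $v=\bigotimes_iv_i^{\otimes m_i}$ for unit vectors $v_i\in\C^2$. Choose $g$ with $\|g\|=R$ and $g_iv_i=Rv_i$. Then $\|M_{\bf m}v\|\le dR^{-m}\sup_{\|g\|\le R}|F|$. The average of $vv^*$ over the $v_i$ is $I/d$, so
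\begin{equation}\label{PW}
\|M_{\bf m}\|\le4^mR^{-m}\sup_{\|g\|\le R}|F|.
\end{equation}

We now expand one term in multicurves. Draw $m_i$ parallel strands in band $i$, and number their $2m$ ends in cyclic order around the disc. Using the alternating form on $\C^2$, regard $M_{\bf m}$ as an invariant tensor in $(\C^2)^{\otimes2m}$, with one factor for each end. Its entries are at most $\|M_{\bf m}\|$ in modulus. Write $[ij]$ for the alternating tensor in the factors $i<j$. A perfect matching of the ends gives an invariant tensor, the product of the $[ij]$ over its chords.

The orthogonal projection onto the invariants kills a standard basis vector unless it has $m$ factors of each kind. In that case the vector lies in a copy of $\Sym^m\C^2\otimes\Sym^m\C^2$, which has one invariant line. Its projection is $1/(m+1)$ times an average, with signs, of the $m!$ matchings between the two kinds. So $M_{\bf m}$ is a combination of matchings whose coefficients have absolute sum at most $4^m\|M_{\bf m}\|$.

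For $i<j<i'<j'$ we have
$$[ii'][jj']=[ij][i'j']+[ij'][ji'].$$
Each use of this identity lowers the number of crossings. So every matching is a sum of non-crossing matchings with non-negative integer coefficients. Evaluate on the vectors $(1,1),(1,2),\dots,(1,2m)$, for which $[ij]=j-i\in[1,2m]$. This shows that the coefficients sum to at most $(2m)^m$.

A non-crossing matching closes the strands into at most $m$ disjoint simple curves. Its contraction with the matrices $g_i$ is, up to sign, the product of their traces, and each contractible curve has trace $2$. Therefore $\tr(M_{\bf m}\pi_{\bf m}(g))$ has a multicurve expansion of norm at most $(16m)^m\|M_{\bf m}\|$. By linear independence, this expansion depends linearly on $M_{\bf m}$.

Apply (\ref{PW}) to $F_n$ with $R=m^{1/\theta}$. The contribution of $\bf m$ to $c_n$ has norm at most $C^mm^{m-m/\theta}$, which is summable over $\bf m$. By Vitali's theorem $F_n$ converges locally uniformly, so each $M_{\bf m}$ converges. The lemma follows by dominated convergence. $\Box$

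\subsection{The twisted partition function}
Make the lattice points within $2\del_n$ of the holes absorbing, and let $V$ and $L$ refer to what remains. Let $\alpha(x)$ be the sum of $\chi_a$ over the absorbing neighbours of $x$, and define $\beta$ from $\chi_b$ in the same way. By Lemmas \ref{holes} and \ref{ends}, it is enough to prove Proposition \ref{classes} for the loop-erasure of the weighted path from $\alpha$ to $\beta$, with the holes fixed. The class of such a path is determined by its {\it word}, the reduced word that lists the strips it traverses.

Run a cut from hole to hole along each strip. Give each oriented edge the holonomy $\rho(x,y)$, which is $g_i^{\pm1}$ if the edge crosses the $i$th cut and $I$ otherwise. Let $L^g$ be the matrix with $2\times2$ blocks $d_xI$ on the diagonal and $-c_{xy}\rho(x,y)$ off it.

A matrix $M$ of $2\times2$ blocks is {\it self-dual} if $M_{yx}$ is the adjugate of $M_{xy}$ for all $x,y$. In that case put
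\begin{equation}\label{Qdet}
\Qdet M=\sum_\pi{\rm sgn}(\pi)\prod_{(x_1\cdots x_l)}\tfrac12\tr(M_{x_1x_2}\cdots M_{x_lx_1}),
\end{equation}
where $\pi$ runs over the permutations and the product is over the cycles of $\pi$. Dyson's theorem states that $\det M=(\Qdet M)^2$; see \cite{Dy}, or \cite{K1} for its use with Laplacians. Define
$$Q(g)=\frac{\Qdet L^g}{\det L},\qquad W(g)=\sum_{x,y}\alpha(x)\beta(y)(L^g)^{-1}_{xy},\qquad F_n(g)=Q(g)\tr(W(g)g_0).$$

\begin{Lemma}\label{identity}
$F_n$ is an invariant polynomial. Write $F_n=\sum c_n(\Gamma)f_\Gamma$. For a word $w$, the total weight of the paths from $\alpha$ to $\beta$ whose loop-erasure has word $w$ equals
$$\sum_\Gamma2^{|\Gamma|-1}c_n(\Gamma),$$
summed over the $\Gamma$ that have a component homotopic to $w$ closed up through band $0$.
\end{Lemma}
{\bf Proof.} Add $-t\alpha(x)\beta(y)g_0$ to the block $(y,x)$ of $L^g$, and its adjugate to the block $(x,y)$, for all $x,y$. The result $M(t)$ is self-dual. At $t=0$ we have $\pa_t\log\det M=-2\tr(Wg_0)$. So Dyson's theorem gives $\pa_t\Qdet M=-F_n\det L$. The terms of (\ref{Qdet}) that are linear in $t$ have exactly one cycle through a new block. Therefore
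\begin{equation}\label{expand}
F_n(g)=\frac1{\det L}\sum_{x,y}\ \sum_{\gamma:x\to y}\alpha(x)\beta(y)\,c(\gamma)\,\tr(\rho(\gamma)g_0)\,\Qdet L^g_{V\sem\gamma},
\end{equation}
where $\gamma$ runs over simple paths.

Expand the last factor by (\ref{Qdet}). Cycles of length $1$ or $2$ give constants. Longer cycles are simple closed curves, disjoint from each other and from $\gamma$, because the network is planar. This is the only use of planarity outside $D$. The ends of $\gamma$ lie on the faces that contain $B_a$ and $B_b$, so $\gamma$ can be closed up through band $0$ without meeting them. Thus each term of (\ref{expand}) is a multiple of some $f_\Gamma$. Exactly one component of $\Gamma$ traverses band $0$, and it determines the word of $\gamma$.

By linear independence, the sum in the lemma is obtained from (\ref{expand}) by keeping the paths with word $w$, dropping the factor $\tr(\rho(\gamma)g_0)$, and replacing every other trace by $2$. This turns $\Qdet L^g_{V\sem\gamma}$ into $\det L_{V\sem\gamma}$. Now apply (\ref{LE}). $\Box$

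\subsection{Reduction to hitting distributions}
In each strip choose six disjoint parallel arcs from hole to hole, called {\it walls}. We identify a wall with the vertices of $V$ within $2\del_n$ of it. Given any factorization $g_i=s_{i1}\cdots s_{i5}$ in $SL_2(\C)$, we may replace the $i$th cut by five cuts, one between each pair of consecutive walls, carrying the matrices $s_{ij}$. This is a change of gauge inside the strip, and does not affect $Q$ or $W$.

For $x$ and $y$ on different walls, let $T(x,y)$ be the probability that $y$ is the first point visited by the walk from $x$ on any wall other than its own. Put $T(x,y)=0$ for points of the same wall. The holonomy of such a passage depends only on the two walls. It is $s_{ij}^{\pm1}$ for consecutive walls of a strip, and $I$ otherwise. Call it $s(x,y)$, and put $T^g(x,y)=T(x,y)s(x,y)$.

Take the Schur complement of $L^g$ on the union of the walls. It equals its block-diagonal part, with one block for each wall, multiplied by $I-T^g$. A closed path that meets at most one wall has trivial holonomy. So neither the determinant of the block-diagonal part nor that of the eliminated part depends on $g$. Dividing by the value at $g=I$, we get
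\begin{equation}\label{Q}
Q(g)^2=\det(I-T^g)/\det(I-T)^2.
\end{equation}

Start the walk from the measure $\alpha$, and let $\nu$ be its hitting measure on the union of the walls and holes. For $x$ on a wall, let $h(x)$ be the expected value of $\chi_b$ at the point of absorption, on the event that the walk from $x$ meets no other wall. Neither of these passages contributes any holonomy. Splitting the path at its changes of wall gives, for $g$ near the identity,
\begin{equation}\label{W}
W(g)=\nu(\chi_b)\,I+\sum_{x,y\ {\rm on\ walls}}\nu(x)\,(I-T^g)^{-1}_{xy}\,h(y).
\end{equation}
This is an identity between rational functions, so it holds for all $g$ at which they are defined.

Let $v_n$ be the harmonic function with values $\chi_a$ on the holes and $0$ on the walls. It converges to some $v$ by Lemma \ref{dirichlet}. By reversibility, away from the support of $\chi_a$ the measure $\nu$ is the discrete Laplacian of $v_n$. It is non-negative, so there it converges vaguely to $\Delta v$. In particular its mass on the walls and on $B_b$ is bounded. Also $\nu(\chi_b)$ has a positive limit, by Hopf's lemma.

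\begin{Lemma}\label{kernel}
There are weights $\mu(y)\ge0$ with $\sum_y\mu(y)\le C$ such that, for $x,x'$ on the same wall,
$$T(x,y)\le C\mu(y)(\dist(x,\mbox{\rm holes})+\del_n)^c,\qquad|T(x,y)-T(x',y)|\le C\mu(y)|x-x'|^c.$$
Moreover $\sum_yT(x,y)\le1-c$, and $\det(I-T)\ge c$.
\end{Lemma}
{\bf Proof.} As a function of $x$, the probability $T(x,y)$ extends to a fixed neighbourhood of the wall. The extension vanishes on the holes and is harmonic elsewhere, so it is subharmonic. Let $\mu(y)$ be the sum, over the walls, of its averages over these neighbourhoods. The total mass of $\mu$ is at most the number of walls. By (E1), the extension is at most $C\mu(y)$ on a smaller neighbourhood. The two bounds now follow from (E1) and (E2).

With probability at least $c$, the walk from $x$ follows its own wall into a hole without meeting another wall. So the row sums are at most $1-c$. Hence $\tr T^j\le C(1-c)^{j-1}$, and $\det(I-T)=\exp(-\sum_j\tr T^j/j)\ge c$. $\Box$

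\begin{Lemma}\label{growth}
$|F_n(g)|\le\exp(C\|g\|^{4/5})$ for all $g$ and all large $n$.
\end{Lemma}
{\bf Proof.} Suppose a matrix satisfies $|K(x,y)|\le\lambda\,m(y)$, where $\lambda\ge1$ and $\sum m\le C$. Expanding in principal minors and using Hadamard's inequality gives
$$|\det(I-K)|\le\sum_{j\ge0}\frac{j^{j/2}(C\lambda)^j}{j!}\le\exp(C'\lambda^2).$$
By the polar decomposition, we can choose the factors $s_{ij}$ so that $\|s_{ij}^{\pm1}\|\le\|g\|^{1/5}$. So Lemma \ref{kernel} and (\ref{Q}) give $|Q(g)|\le\exp(C\|g\|^{2/5})$.

Multiply the sum in (\ref{W}) by $\det(I-T^g)$. Each of its four entries then has the form $\det(I-T^g)-\det(I-T^g-K)$, where $K$ is a rank-one matrix with entries bounded by $C\nu(y)$. Using $m=\mu+\nu$, we get $|F_n(g)Q(g)|\le\exp(C\|g\|^{2/5})$.

It remains to divide by $Q$. Write $g_i=e^{X_i}e^{Y_i}$ with $X_i,Y_i$ traceless, $\|X_i\|\le\pi$ and $\|Y_i\|\le\log\|g\|$. Put $g(z)=(e^{zX_i}e^{zY_i})_i$, so that $\|g(z)\|\le C\|g\|^2$ for $|z|\le2$. On this disc, $\log|Q(g(z))|$ and $\log|F_nQ(g(z))|$ are at most $M=C\|g\|^{4/5}$. Thus
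$$\log|F_n(g(z))|\le M-\log|Q(g(z))|.$$
The right side is non-negative. Its mean over $|z|=2$ is at most $M$, since $Q(g(0))=1$. The left side is subharmonic, so Poisson's formula gives $\log|F_n(g(1))|\le3M$. $\Box$

\begin{Lemma}\label{converge}
$F_n$ converges near the identity. The limit depends only on $H$ and on the holes, walls, $\chi_a$ and $\chi_b$, and is unchanged when these data are transported by a conformal map.
\end{Lemma}
{\bf Proof.} Take $s_{i1}=g_i$ and all other factors equal to $I$. By Lemma \ref{kernel}, there is a neighbourhood of the identity in which the series
$$\log\det(I-T^g)=-\sum_{j\ge1}\tr(T^g)^j/j,\qquad(I-T^g)^{-1}h=\sum_{j\ge0}(T^g)^jh$$
converge geometrically, uniformly in $n$. So we may treat each $j$ separately.

On a given wall, the functions $h$ and $T\chi$ are of the form $H_n^A\chi'$, where $A$ is the union of the holes and the other walls. Suppose $\chi$ converges uniformly to a continuous function that vanishes at the ends of the walls. By Lemma \ref{dirichlet}, so does $T\chi$, and so does $h$. By induction the same holds for $(T^g)^jh$. Together with the convergence of $\nu$, this shows that $W(g)$ converges.

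For the traces, fix $\eps>0$. Choose finitely many points $x_i$ on the walls and continuous functions $\chi_i\ge0$, supported very near $x_i$ and off the holes. Let their sum be at most $1$, and equal to $1$ around the walls except very near the holes. By Lemma \ref{kernel} we can arrange that, for large $n$,
$$\Big|T(x,y)-\sum_i\chi_i(x)T(x_i,y)\Big|\le\eps\mu(y).$$
Then $\tr(T^g)^j$ is within $C^j\eps$ of the trace of the $j$th power of the finite matrix with blocks $(T\chi_{i'})(x_i)\,s(x_i,x_{i'})$. These blocks converge by Lemma \ref{dirichlet}. So the traces converge, and $Q$ converges by (\ref{Q}) and $Q(I)=1$.

All the limits were expressed through the solutions in Lemma \ref{dirichlet} and the measure $\Delta v$. These depend only on the stated data and are conformally invariant. $\Box$

\vskip 3mm

\no{\bf Proof of Proposition \ref{classes}.} By Lemmas \ref{growth} and \ref{converge}, Lemma \ref{invert} applies to $F_n$. By Lemma \ref{identity}, the weights of the words converge in $\ell^1$. Their sum is at least $\nu(\chi_b)$, which is bounded below. So the law of the word converges, to a limit that depends only on the continuum data and is conformally invariant.

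Now shrink the holes around $Z$, and then $B_a$ and $B_b$, using Lemmas \ref{holes} and \ref{ends}. The laws of the classes of $\gamma_n$ are eventually within any given distance of a convergent sequence, so they converge. Given two approximating sequences related by a conformal map, we use corresponding holes that are small enough for both. So the two limits agree. $\Box$

\section{Scaling Limits of Discrete LERW}\label{limits}
\subsection{Convergence of the curves}
{\bf Proof of Theorem \ref{main}.} Fix a countable dense set $P\subset D\sem\{a,b\}$. Let $\tau_1,\tau_2$ be disjoint polygonal arcs in $D\sem\{a,b\}$ with vertices in $P$. Map $D^\bullet$, minus the four endpoints, to a wedge of two circles as follows. Everything outside thin neighbourhoods of the arcs goes to the base point, and a segment across the neighbourhood of $\tau_i$ goes once around the $i$th circle. A curve from $a$ to $b$ that avoids $P$ thereby defines an element $w_{\tau_1\tau_2}$ of the free group on two letters $t_1,t_2$. This element is a locally constant function of the curve.

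For a curve in $\ha\C$, finitely many of these elements are determined by its class, once $Z$ contains the endpoints of the arcs. So by Proposition \ref{classes} and Lemma \ref{tight}, the joint law of all the $w_{\tau_1\tau_2}$ is the same for every subsequential limit. It depends only on $D,H,a,b$, and is conformally invariant.

Let $\cal S$ be the set of curves in $D^\bullet$ from $a$ to $b$ that avoid $P$ and visit no point of $D$ twice. We claim that the $w_{\tau_1\tau_2}$ separate the points of $\cal S$. Suppose that $\gamma,\gamma'\in\cal S$ give the same elements, and let $x\in D\sem\{a,b\}$ lie on $\gamma$. Near $x$, the curve $\gamma$ is a single simple arc. By the Schoenflies theorem, there are arcs $\tau$ arbitrarily close to $x$ whose algebraic intersection number with $\gamma$ is $\pm1$. This number is an exponent sum in one of the elements, so $\gamma'$ meets $\tau$. Hence $x$ lies on $\gamma'$, and by symmetry the two curves have the same trace in $D$.

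Now take two such points $x_1\ne x_2$, with such arcs $\tau_1,\tau_2$ very close to them. For either curve, all visits near one arc precede all visits near the other. So $w_{\tau_1\tau_2}$ is $t_1^{\pm1}t_2^{\pm1}$ if $x_1$ is visited first, and $t_2^{\pm1}t_1^{\pm1}$ otherwise. Thus the curves visit their trace in the same order. Each is in $D$ at a dense set of times, because $D^\bullet\sem D$ is one point. So this order-preserving correspondence extends to a time-change, and $\gamma=\gamma'$.

An injective Borel map between standard Borel spaces has a Borel inverse on its image. By Lemma \ref{tight}, every subsequential limit is carried by $\cal S$. So its law is determined by that of the $w_{\tau_1\tau_2}$. This proves (i) and (ii). Part (iii) follows from the reversibility of the discrete LERW. $\Box$

\subsection{Convergence in the spherical metric}
{\bf Proof of Theorem \ref{sphere}.} We show that, for every $\eps>0$, there is a compact $U\subset D$ such that for large $n$,
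\begin{equation}\label{small}
\PP[\gamma_n\mbox{ has a subarc outside }U\mbox{ of spherical diameter}>\eps]<\eps.
\end{equation}
This suffices. If two curves have no such subarc and are very close in $D^\bullet$, then their spherical distance is at most $3\eps$. So by Theorem \ref{main} the laws form a Cauchy sequence in the spherical Prokhorov metric. By (\ref{small}), the limit has no non-degenerate subarc in $\pa D$.

By Lemma \ref{holes} we may assume that a fixed small disc is absorbing. Let $\xi$ be one of the three coordinate functions of the sphere. Put $\omega(x,y)=\xi(y)-\xi(x)$ on edges not contained in $U$, and $\omega=0$ on the others. The cells lie in $D$, so $\|\omega\|^2=\sum\omega(x,y)^2$ is bounded by a constant times the spherical area of the part of $D$ outside a slightly smaller compact set. This tends to $0$ as $U$ exhausts $D$. For a path $X$, let ${\rm osc}(X)$ be the largest modulus of the sum of $\omega$ along a subpath. It is enough to prove $\EE\,{\rm osc}(\gamma_n)\le C\|\omega\|$, with $C$ independent of $U$.

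Let $X$ be the weighted path from $a$ to $b$. Given its loop-erasure, the erased loops are invariant in law under reversal, so $\omega$ has mean sum zero along each of them. Hence ${\rm osc}(\gamma_n)\le\EE[{\rm osc}(X)\,|\,\gamma_n]$.

We bound ${\rm osc}(X)$ by the forward--backward decomposition of Lyons and Zheng \cite{LZ}. Let $h=G(\cdot,b)$, $h'=G(\cdot,a)$, and
$$p(x)=\sum_{y\sim x}\frac{h(y)}{d_xh(x)}\,\omega(x,y),$$
and define $p'$ in the same way from $h'$. The terms $\omega(X_j,X_{j+1})-p(X_j)$ are martingale differences. So are the terms $\omega(X_{j+1},X_j)-p'(X_{j+1})$ for the reversed path. If $M_{s,t}$ and $M'_{s,t}$ denote their sums over $s\le j<t$, then
$$2\sum_{j=s}^{t-1}\omega(X_j,X_{j+1})=M_{s,t}-M'_{s,t}+\sum_{j=s}^{t-1}(p-p')(X_j)+p'(X_s)-p'(X_t).$$
Outside fixed neighbourhoods of $a$ and $b$, the functions $h$ and $h'$ are at most some constant $K$. They have bounded energy there, because $(h\wedge K)^TL(h\wedge K)\le(h\wedge K)^TLh\le K$.

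The expected number of steps from $x$ to $y$ is $h'(x)h(y)/G(a,b)$. So by Doob's inequality, the maxima of $|M_{s,t}|$ and $|M'_{s,t}|$ have expectation at most $C\|\omega\|$. The expected number of visits to $x$ is $d_xh(x)h'(x)/G(a,b)$. So by the Cauchy--Schwarz inequality,
$$\EE\sum_j|p-p'|(X_j)\le C\sum_{x\sim y}|\omega(x,y)|\,|h'(x)h(y)-h(x)h'(y)|\le C\|\omega\|.$$
Finally $|p'|\le\|\omega\|$. This proves the bound, and with it (\ref{small}). $\Box$

\subsection{Mixed boundary conditions}
{\bf Proof of Proposition \ref{example}.} The function $u_n=H_n^B\chi$ minimizes the energy $u^TLu$ among functions equal to $\chi$ on $B_n$. These energies are bounded, as one sees by testing with a compactly supported smooth extension of $\chi$. Let $u$ be a subsequential limit. By lower semicontinuity on compact sets, $\int_D|\nabla u|^2\le\liminf u_n^TLu_n$.

Near $F_1\cup F_3$, interpolate $u_n$ piecewise linearly inside the cells. Outside the cells, give it the value $0$ near $F_1$, and the value at the new vertex in each face near $F_3$. The Dirichlet integral of the interpolation is at most a constant times the energy. Patch it to $u$ near $F_2$ with a fixed cut-off function. This gives elements of ${\cal H}_0$ that converge weakly to $u$. Hence $u\in\cal H$.

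Conversely, let $v\in{\cal H}_0$ equal $\chi$ near $B$. Such functions approximate every competitor in the proposition. Let $v_n(x)$ be the average of $v$ over the cell of $x$. For large $n$, it vanishes around the faces near $F_1$ and is constant around each face near $F_3$. Give each new vertex that constant value. By Jensen's inequality, the energy of $v_n$ is at most $\int_D|\nabla v|^2$. It can be corrected to equal $\chi$ on $B_n$ at a cost $o(1)$, since $\chi$ is smooth. Thus $\int_D|\nabla u|^2\le\int_D|\nabla v|^2$, and $u$ is the unique minimizer. The remarks after Lemma \ref{dirichlet} extend the convergence to all Jordan regions. $\Box$

\end{document}
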